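\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Lie}{Lie}

\title[Gromov width of almost homogeneous varieties]
{The Gromov width of almost homogeneous varieties of small complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a reductive group act on a projective manifold with a dense orbit whose
isotropy algebra has codimension at most one in its normalizer. If the orbit is
spherical or of complexity one, we show that the Gromov width of every K\"ahler
form is the least area of a minimal rational curve. In complexity $c$, the two
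numbers differ by a factor of at most $c+1$, whatever the dimension. We obtain
this by computing Seshadri constants; our formula for them fails in complexity two.
\end{abstract}

\maketitle

\section{Introduction}
The Gromov width $w_G(X,\omega)$ of a symplectic manifold is the supremum of the
numbers $\pi\rho^2$ such that the standard ball of radius $\rho$ and of the same
dimension embeds symplectically in $X$. Since Gromov's work \cite{Gro}, upper
bounds have come from rational curves. On a uniruled projective manifold, the
width is at most the area of any minimal rational curve \cite{BCF2}, and one
would like to know when this bound is attained. It is attained on Grassmannians
\cite{KT}, on rational and on regular coadjoint orbits \cite{Cas,FLP,AHLL}, on
generalized Bott manifolds \cite{HLS}, on Bott-Samelson varieties of reduced
words with a rational K\"ahler class (\cite{BCF1}; see also \cite{BS}), and on
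toric manifolds of generalized permutohedra \cite{Ito}. It is not attained on
some toric surfaces \cite[Example 5.6]{HLS}.

Each of these varieties has a dense orbit under a linear algebraic group, and
each family was treated through its own combinatorics. In this paper, we give a
criterion which involves only the dense orbit, and hence applies to all its smooth
projective compactifications and to all their K\"ahler classes.

The upper bound being known, our task is to bound the width from below. We do
this through the Seshadri constant at a point of the dense orbit, without using
any toric degeneration. This constant can be tested on the curves stable under a
Borel subgroup of the isotropy group. Apart from those lying in an orbit closure
of the normalizer, only cuspidal curves can make it smaller than the area of a
minimal curve. We show first that a cuspidal curve generates a unipotent group
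whose dimension exceeds the complexity by at most one. We then find a smooth
rational curve of small degree in the closure of this group.

Here is our notation. Let $G$ be a connected complex linear algebraic group
acting on a smooth projective variety $X$ of positive dimension with a dense
orbit $Gx\simeq G/H$. Let $B=TU$ be a Borel subgroup of the identity component
$H^\circ$, with maximal torus $T$ and unipotent radical $U$. When $G$ is
reductive, the \emph{complexity} $c$ is the codimension of a general orbit in $X$
of a Borel subgroup of $G$; the variety $X$ is \emph{spherical} if $c=0$. Set
$$
Y=\overline{N_G(H^\circ)^\circ\, x}\subset X,\qquad\text{so that}\qquad
\dim Y=\dim \mathfrak n_{\mathfrak g}(\mathfrak h)/\mathfrak h .
$$
Let $\omega$ be any K\"ahler form on $X$ and $\alpha$ be its class. We write
$$
r(X,\alpha)=\min\{\alpha\cdot C: C\text{ minimal curve of }X\},\qquad
\varepsilon(X,\alpha)=\inf_{C\ni x}\frac{\alpha\cdot C}{\mult_xC},
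$$
the infimum being over all irreducible curves through $x$. The Seshadri constant
$\varepsilon(Y,\alpha)$ is defined in the same way with the curves of $Y$; it is
$+\infty$ if $Y$ is a point. We shall also use the following condition.
\begin{enumerate}
\item[(W)] No two distinct non-zero weights of $T$ in
$(\mathfrak g/\mathfrak h)^U$ are positive multiples of one another.
\end{enumerate}

Section~\ref{sec:AH} describes the $B$-stable curves through $x$, and
Section~\ref{sec:up} recalls the upper bound $w_G\leq r$. In
Section~\ref{sec:low}, we prove the following.

\begin{theorem}\label{thm:main}
Let $G$ be reductive. Then
$$
\min\Big\{\frac{r(X,\alpha)}{c+1},\ \varepsilon(Y,\alpha)\Big\}
\ \leq\ \varepsilon(X,\alpha)\ \leq\
\min\big\{r(X,\alpha),\ \varepsilon(Y,\alpha)\big\}.
$$
The second inequality is an equality if $c\leq1$. It is also an equality, for $G$
not necessarily reductive, if condition \textup{(W)} holds.
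\end{theorem}

Our main result follows.

\begin{corollary}\label{cor:main}
Suppose that $\dim\mathfrak n_{\mathfrak g}(\mathfrak h)/\mathfrak h\leq1$, and
let $\omega$ be any K\"ahler form on $X$.
\begin{enumerate}
\item If $G$ is reductive and $c\leq 1$, or if condition \textup{(W)} holds, then
$$
w_G(X,\omega)=\varepsilon(X,\alpha)
=\min\{\omega([C]): C\text{ minimal curve of }X\}.
$$
\item If $G$ is reductive and $c$ is arbitrary, then
$r(X,\alpha)/(c+1)\leq w_G(X,\omega)\leq r(X,\alpha)$.
\end{enumerate}
\end{corollary}

The first part covers, for instance, every smooth projective equivariant
compactification of a semisimple group or of a symmetric space of such a group.
Minimal curves on the wonderful ones were described in \cite{BF,BKP}; no such
description is needed here. For an arbitrary spherical variety, $Y$ is toric, and
Theorem~\ref{thm:main} says that only this toric subvariety can prevent the
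Seshadri constant from being the area of a minimal curve
(Corollary~\ref{cor:spherical}).

\begin{remark}
We do not determine the Gromov width of all uniruled manifolds, nor even of all
almost homogeneous ones. The assumption on the normalizer is optimal, because of
the toric surfaces mentioned above, and our results say nothing new on toric
manifolds. The assumption $c\leq1$ is optimal in Theorem~\ref{thm:main}
(Example~\ref{ex:cusp}). We do not know whether it is needed for the equality
$w_G=r$ in Corollary~\ref{cor:main}.
\end{remark}

In Section~\ref{sec:ex}, we compare our results with earlier ones and construct
the example in complexity two.

\section{Almost homogeneous varieties}\label{sec:AH}

Curves are assumed irreducible and reduced. We use freely the structure theory of
linear algebraic groups, as in \cite{Bor}.

The variety $X$ is unirational, so $H^2(X,\mathcal O_X)=0$ and the K\"ahler
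classes are the ample real divisor classes. Some power of any ample line bundle
is very ample and $G$-linearized, and so gives a $G$-equivariant embedding
$X\subset\mathbb P(W)$ with $W$ a $G$-module.

Let $K$ be a linear algebraic group, $S\subset K$ a torus and $O$ a $K$-orbit. At
a point $p$ of the fixed locus $O^S$, we have
$T_p(O^S)=(\mathfrak k/\mathfrak k_p)^S=\mathfrak k^S/\mathfrak k_p^S$.
Consequently,
\begin{equation}\label{eq:fixed}
\text{each connected component of $O^S$ is an orbit of the centralizer $C_K(S)^\circ$.}
\end{equation}

We need the following property of the complexity.

\begin{theorem}[{Vinberg \cite{Vin}}]\label{thm:Vin}
Let $G$ be reductive, with Borel subgroup $B_G$. In any irreducible $B_G$-stable
subvariety of $G/H^\circ$, the general $B_G$-orbits have codimension at most $c$.
\end{theorem}

Passing to preimages in $G$, we get an equivalent statement: in any irreducible
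$H^\circ$-stable subvariety of $G/B_G$, the general $H^\circ$-orbits have
codimension at most $c$.

\begin{lemma}\label{lem:Ga}
Let $\xi$ be a nilpotent endomorphism of $W$, let $v\in W$ satisfy $\xi v\neq0$,
and let $d$ be the largest integer with $\xi^dv\neq0$. The closure of
$\{[\exp(t\xi)v]:t\in\mathbb C\}$ in $\mathbb P(W)$ is a smooth rational curve of
degree $d$.
\end{lemma}

\begin{proof}
The vectors $v,\xi v,\ldots,\xi^dv$ are linearly independent, so this closure is
a rational normal curve in their span.
\end{proof}

\begin{proposition}\label{prop:three}
Let $C\subset X$ be a $B$-stable curve through $x$. One of the following holds.
\begin{enumerate}
\item $C$ is contained in $Y$.
\item $C$ is rational and smooth at $x$.
\item $U$ acts trivially on $C$, the torus $T$ acts non-trivially on $C$, and $C$
is singular at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $U$ acts non-trivially on $C$, then $C$ is an orbit closure of a one-parameter
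subgroup of $U$, and (2) holds by Lemma~\ref{lem:Ga}. If $U$ acts trivially and
$T$ does not, then $C$ is rational, and (2) or (3) holds.

If $B$ acts trivially, the action gives a morphism $H^\circ/B\times C\to X$ which
contracts the complete variety $H^\circ/B\times\{x\}$. By the rigidity lemma, it
contracts every $H^\circ/B\times\{y\}$, so $H^\circ$ acts trivially on $C$. The
fixed locus of $H^\circ$ in $Gx$ is $N_G(H^\circ)x$, whose connected component
through $x$ is dense in $Y$. This gives (1).
\end{proof}

We call a curve as in (3) a \emph{cusp}.

\section{Upper bound}\label{sec:up}

A component of the normalized space of rational curves on $X$ is a \emph{minimal
family} if its members through a general point form a non-empty proper variety;
its members are the \emph{minimal curves} (see \cite[II.2 and IV.2]{Kol}).

\begin{theorem}[{Bonala--Cupit-Foutou \cite{BCF2}}]\label{thm:upper}
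Let $X$ be a projective manifold with a K\"ahler form $\omega$. Then
$w_G(X,\omega)\leq\omega([C])$ for every minimal curve $C$ of $X$.
\end{theorem}

The next lemma is standard.

\begin{lemma}\label{lem:r}
The number $r(X,\alpha)$ is the least degree $\alpha\cdot C$ of a rational curve
$C$ through $x$. In particular,
$\varepsilon(X,\alpha)\leq\min\{r(X,\alpha),\varepsilon(Y,\alpha)\}$.
\end{lemma}

\begin{proof}
The least degree exists, since curves of bounded degree have finitely many
numerical classes. The connected group $G$ preserves each minimal family, which
therefore has a member through $x$. Conversely, take a rational curve through $x$
of least degree, and a component containing it. The members through $x$ of this
component cannot degenerate to a reducible or non-reduced cycle: such a cycle
would have a rational component through $x$ of smaller degree. They thus form a
proper variety. The same holds at every point of $Gx$, so the family is minimal.
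\end{proof}

\section{Lower bound}\label{sec:low}

\subsection{}
We pass from Seshadri constants to balls by the following result, which is valid
for real classes.

\begin{theorem}[{McDuff--Polterovich \cite[Corollary 2.1.D]{MP}; see also
\cite[Theorem 5.1.22]{Laz}}]\label{thm:MP}
The Gromov width of a projective manifold with a K\"ahler form is at least the
Seshadri constant, at any point, of the corresponding ample real class.
\end{theorem}

Seshadri constants at fixed points are classically computed on invariant curves;
see e.g.\ \cite{DR} for toric varieties. We use this in the following form.

\begin{lemma}\label{lem:stable}
The number $\varepsilon(X,\alpha)$ is the infimum of $\alpha\cdot C/\mult_xC$
over the $B$-stable curves through $x$.
\end{lemma}

\begin{proof}
Let $\pi:\widetilde X\to X$ be the blow-up of $x$, with exceptional divisor $E$,
and let $t\geq0$ be a real number not exceeding this infimum. The class
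$\pi^*\alpha-tE$ is non-negative on the curves contained in $E$, on those
disjoint from $E$, and on the remaining $B$-stable curves of $\widetilde X$. Since
$B$ is connected and solvable, every curve of $\widetilde X$ is rationally
equivalent to an effective sum of $B$-stable curves \cite{Hir,FMSS}. Hence
$\pi^*\alpha-tE$ is nef, that is, $t\leq\varepsilon(X,\alpha)$.
\end{proof}

In view of Proposition~\ref{prop:three}, it remains to study cusps.

\subsection{}
Fix a cusp $C$ and let $m=\mult_xC\geq2$. The curve $C$ is the closure in
$\mathbb P(W)$ of a one-dimensional $T$-orbit. This orbit has two distinct limit
points, one of which is $x$. There are thus a non-trivial character $\chi$ of $T$
and a birational morphism $\gamma:\mathbb C\to C$ such that
$$
\gamma(0)=x,\qquad s\cdot\gamma(t)=\gamma(\chi(s)t)\quad(s\in T),
$$
and $C$ has a single branch at $x$. Put $C^\circ=\gamma(\mathbb C)$. It lies in
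$Gx$, because $Gx$ is a $T$-stable neighbourhood of $x$. Set
$$
S=(\ker\chi)^\circ,\qquad G'=C_G(S),\qquad H'=C_{H^\circ}(S),\qquad U'=U\cap G'.
$$
These groups are connected, $\dim T/S=1$, and $TU'$ is a Borel subgroup of $H'$.

\begin{proposition}\label{prop:group}
There is a connected unipotent subgroup $U_1\subset G'$, normalized by $T$ and
containing $U'$ as a normal subgroup, with the following properties.
\begin{enumerate}
\item The group $\Gamma=U_1/U'$ acts simply transitively on $U_1x$.
\item We have $\gamma(t)=\exp\big(\sum_jt^j\xi_j\big)\,x$, where
$\xi_j\in\Lie\Gamma$ has weight $j\chi$. The set $J=\{j:\xi_j\neq0\}$ has least
element $m$ and greatest common divisor $1$.
\item The curve $\widehat C=\{\exp(\sum_jt^j\xi_j):t\in\mathbb C\}$ generates
$\Gamma$, and the $\xi_j$ generate $\Lie\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
The torus $S$ acts trivially on $C^\circ$, so $C^\circ\subset G'x$ by
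\eqref{eq:fixed}. Let $gx\in C^\circ$ with $g\in G'$. As $U'$ fixes $gx$, the group
$g^{-1}U'g$ lies in $H'$. It is a maximal connected unipotent subgroup of $H'$,
hence equals $hU'h^{-1}$ for some $h\in H'$. Then $gh$ normalizes $U'$ and
$ghx=gx$. Since $C^\circ$ is connected, we get
$$
C^\circ\subset Nx,\qquad\text{where } N=N_{G'}(U')^\circ/U'.
$$
The normalizer of $U'$ in $H'$ is $TU'$, so the identity component of the
stabilizer of $x$ in $N$ is a torus.

Choose a cocharacter $\lambda$ of $T$ with $\langle\chi,\lambda\rangle>0$. Let
$N^+\subset N$ be the subgroup of the elements $g$ such that
$\lambda(s)g\lambda(s)^{-1}\to1$ as $s\to0$. It is connected, unipotent and
$T$-stable, and its Lie algebra is the sum of the positive weight spaces of
$\lambda$ in $\Lie N$. Being unipotent, it meets the stabilizer of $x$ trivially.

By \cite{BB}, the points of $Nx$ which $\lambda(s)$ attracts to $x$ form a smooth
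subvariety, whose tangent space at $x$ is the positive part of $T_x(Nx)$. The
orbit $N^+x$ lies in this subvariety and has the same tangent space. It is thus a
$\lambda$-stable neighbourhood of $x$ in it, and so equals it. In particular,
$C^\circ\subset N^+x$.

Identify $N^+x$ with $\Lie N^+$ by the exponential map. Then $\gamma$ becomes an
equivariant polynomial map $\sum_{j\geq1}t^j\xi_j$. Its order at $0$ is $m$, and
$\gcd J=1$ because $\gamma$ is birational. Let $\Gamma\subset N^+$ be the subgroup
generated by $\widehat C$; it is closed, connected and $T$-stable. Its Lie algebra
is the smallest one containing all the $\sum t^j\xi_j$, that is, all the $\xi_j$.
We take for $U_1$ the preimage of $\Gamma$ in $G'$.
\end{proof}

Let $k=\dim\Gamma$. The weights of $\Lie\Gamma$ are thus
$w_1\chi,\ldots,w_k\chi$ with
\begin{equation}\label{eq:weights}
2\leq m=w_1\leq\cdots\leq w_k,\qquad \gcd(w_1,\ldots,w_k)=1 .
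\end{equation}
In particular $k\geq2$.

\begin{lemma}\label{lem:W}
If condition \textup{(W)} holds, there is no cusp.
\end{lemma}

\begin{proof}
The coordinate ring of $C^\circ$ is $\mathbb C[t^j:j\in J]$. Hence the Zariski
tangent space $T_xC$ has the weight $j\chi$ for each minimal generator $j$ of the
semigroup generated by $J$, and there are at least two of these. Since $U$ acts
trivially on $C$, we have $T_xC\subset(\mathfrak g/\mathfrak h)^U$.
\end{proof}

\subsection{}
The complexity enters through the next statement.

\begin{proposition}\label{prop:k}
If $G$ is reductive, then $k\leq c+1$. In particular, a spherical variety has no
cusp.
\end{proposition}

\begin{proof}
Choose a Borel subgroup $B_G$ of $G$ containing $S$. The orbit
$F=G'B_G/B_G$ is the flag variety of the reductive group $G'$, and $S$ acts
trivially on it. Let $Z$ be the closure of $H^\circ F$ in $G/B_G$. By Rosenlicht's
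theorem, a dense open $H^\circ$-stable subset $Z_0$ of $Z$ has a geometric
quotient $Z_0\to Q$, and $\dim Q\leq c$ by Theorem~\ref{thm:Vin}. The set
$F\cap Z_0$ is dense in $F$. By \eqref{eq:fixed}, each fibre of $F\cap Z_0\to Q$ is
a finite union of $H'$-orbits, on which $S$ acts trivially. Therefore
$$
\dim F\leq c+\dim H'-\dim S .
$$
The torus $S$ is central in $H'$ and has codimension one in $T$. So a Levi subgroup
of $H'$ has semisimple rank $\delta\in\{0,1\}$, and
$\dim H'=\dim T+\dim U'+\delta$. As $\dim F$ is the dimension of a maximal
unipotent subgroup of $G'$, we obtain
\begin{equation}\label{eq:count}
\dim U'+k=\dim U_1\leq\dim F\leq \dim U'+c+1+\delta .
\end{equation}

Suppose that $k>c+1$. By \eqref{eq:count}, $\delta=1$ and $U_1$ is a maximal
unipotent subgroup of $G'$. Let $\mathfrak r$ be the Lie algebra of the unipotent
radical of $H'$. A Levi subgroup containing $T$ provides an
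$\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak h'$ with $h\in\Lie T$ and
$\Lie U'=\mathbb Ce\oplus\mathfrak r$. Since $h$ is not central, the number
$\nu=d\chi(h)$ is not zero.

The trace form of a faithful representation of $G'$ is non-degenerate on
$\mathfrak g'$. For this form $\mathfrak h'\subset\mathfrak r^\perp$, since
$\mathfrak r$ acts by zero on every simple $H'$-module. Consider the
$\mathfrak{sl}_2$-module
$$
M=\mathfrak r^\perp/\mathfrak h' .
$$
We count the non-zero eigenvalues of $h$, with multiplicities. Let $R$ be their
list on $\mathfrak r$. On $\Lie U_1$ they are $R$, $2$ and
$w_1\nu,\ldots,w_k\nu$. The torus $T$ lies in the Borel subgroup of $G'$
normalizing $U_1$, so on $\mathfrak g'$ they are these numbers together with their
opposites. On $\mathfrak g'/\mathfrak r^\perp\simeq\mathfrak r^*$ they are $-R$,
and on $\mathfrak h'$ they are $R$ and $\pm2$. Hence the non-zero eigenvalues of
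$h$ on $M$ are exactly $\pm w_1\nu,\ldots,\pm w_k\nu$.

Now in a finite-dimensional $\mathfrak{sl}_2$-module, the least positive
eigenvalue of $h$ divides all the others: it is $1$ if some eigenvalue is odd, and
$2$ otherwise. So $w_1$ divides every $w_i$, contrary to \eqref{eq:weights}.
\end{proof}

\subsection{}
We next compare the cusp with a smooth curve. Choose a vector $\zeta\in\Lie U_1$
of weight $w_k\chi$ with non-zero image in $\Lie\Gamma$, and let $\ell$ be the
closure of $\exp(\mathbb C\zeta)x$. By Lemmas~\ref{lem:Ga} and~\ref{lem:r},
\begin{equation}\label{eq:ell}
r(X,\alpha)\leq\alpha\cdot\ell .
\end{equation}

\begin{lemma}\label{lem:two}
If $k=2$, then $\alpha\cdot\ell\leq(\alpha\cdot C)/m$.
\end{lemma}

\begin{proof}
Here $\Gamma$ is the vector group $\mathbb C^2$. In suitable coordinates $(u,v)$,
the curves $C$ and $\ell$ are the closures of $\{v^m=u^b\}$ and $\{u=0\}$, where
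$b=w_2>m$. Let $\Sigma$ be the normalization of the closure of $U_1x$. On this
projective surface, $\mathrm{div}(v^m-u^b)=C-D$ with $D$ supported outside
$\mathbb C^2$. The divisor $D$ is $\Gamma$-stable. So the finite-dimensional space
of polynomials $\varphi$ with $\mathrm{div}(\varphi)+D\geq0$ is stable under
translations, hence under $\partial/\partial u$. It contains $v^m-u^b$, and
therefore $u^m$. Thus $C$ is linearly equivalent on $\Sigma$ to the sum of $m\ell$
and an effective divisor. We conclude by intersecting with the pull-back of
$\alpha$.
\end{proof}

For general $k$, we use the differentiation argument of Ein--K\"uchle--Lazarsfeld
\cite{EKL}, in the form with invariant vector fields that Nakamaye applied to
abelian varieties \cite{Nak}.

\begin{lemma}\label{lem:any}
We have $\alpha\cdot\ell\leq k\,(\alpha\cdot C)/m$.
\end{lemma}

\begin{proof}
The inequality is linear in $\alpha$, so we may assume that $\alpha$ is the
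hyperplane class of an equivariant embedding $X\subset\mathbb P(W)$. Write
$x=[v_0]$, $d=\alpha\cdot\ell$ and $a=(\alpha\cdot C)/m$. As $U'$ fixes $v_0$, the
functions
$$
\varphi_\eta(g)=\langle\eta,gv_0\rangle\qquad(\eta\in W^*)
$$
are defined on $\Gamma$. They form a space $V$ stable under left translations,
hence under the right-invariant vector fields.

By Lemma~\ref{lem:Ga}, $\zeta^dv_0\neq0$. Choose a $T$-eigenvector $\eta$ with
$\langle\eta,\zeta^dv_0\rangle\neq0$. In exponential coordinates on $\Gamma$, of
weights $w_1,\ldots,w_k$, the function $\varphi=\varphi_\eta$ is a non-zero
polynomial, homogeneous of weight $dw_k$. Each of its monomials has degree at
least $d$. So $\varphi$ vanishes to order at least $d$ at $1$.

If an element of $V$ vanishes to order greater than $a$ at a point $g\in\Gamma$,
then it vanishes on $g\widehat C$. Indeed, the curve $gC$ has degree $ma$ and
multiplicity $m$ at $gx$. Apply this to the derivatives of $\varphi$ along
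right-invariant vector fields. We find that if $\varphi$ has order at least $p$ at
$g$, then it has order at least $p-a$ at every point of $g\widehat C$. By
induction, $\varphi$ has order at least $d-ka$ on the $k$-fold product
$\widehat C\cdots\widehat C$.

The closures $Z_j$ of the $j$-fold products are irreducible and increasing. If
$Z_j=Z_{j+1}$, then $Z_j$ is a closed submonoid, hence a subgroup, hence $\Gamma$.
Therefore $Z_k=\Gamma$. Since $\varphi\neq0$, we get $d\leq ka$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is in Lemma~\ref{lem:r}. By Lemma~\ref{lem:stable}, it suffices to
bound $\alpha\cdot C/\mult_xC$ from below in the three cases of
Proposition~\ref{prop:three}. This ratio is at least $\varepsilon(Y,\alpha)$ in
case (1), and at least $r(X,\alpha)$ in case (2), by Lemma~\ref{lem:r}. Case (3)
does not occur under condition (W), by Lemma~\ref{lem:W}.

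Let $G$ be reductive and $C$ be a cusp. Then $2\leq k\leq c+1$ by
Proposition~\ref{prop:k}. By \eqref{eq:ell} and Lemma~\ref{lem:any}, the ratio is
at least $r(X,\alpha)/(c+1)$. If $c\leq1$, then $k=2$, and the ratio is at least
$r(X,\alpha)$ by Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The variety $Y$ is a point or a rational curve smooth at $x$, so
$\varepsilon(Y,\alpha)\geq r(X,\alpha)$. Theorems~\ref{thm:upper} and~\ref{thm:MP}
give $\varepsilon(X,\alpha)\leq w_G(X,\omega)\leq r(X,\alpha)$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Gromov widths of spherical varieties and of Bott-Samelson varieties}
\label{sec:ex}

\subsection{}
Let $X$ be spherical. Then $N_G(H^\circ)^\circ/H^\circ$ is a torus \cite{BP}, so the
normalization of $Y$ is a projective toric variety. Let $P$ be its polytope for the
class $\alpha$.

\begin{corollary}\label{cor:spherical}
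For every K\"ahler form on a smooth projective spherical variety,
$$
\min\{r(X,\alpha),\varepsilon(Y,\alpha)\}=\varepsilon(X,\alpha)
\leq w_G(X,\omega)\leq r(X,\alpha).
$$
All these numbers are equal if $P$ has dimension at most one or is a generalized
permutohedron.
\end{corollary}

\begin{proof}
Only the last case remains to be proved. By Ito's theorem \cite{Ito},
$\varepsilon(Y,\alpha)$ is then the lattice width of $P$. This is the degree of the
closure of a one-parameter subgroup orbit through $x$, so it is at least
$r(X,\alpha)$.
\end{proof}

\begin{example}
Let $K$ be a semisimple group and $X$ be any smooth projective
$K\times K$-equivariant compactification of $K$. Let $\theta_1,\ldots,\theta_q$ be
the highest roots of the simple factors. Here $Y$ is a point and there is no cusp.
So a $B$-stable curve through the identity is smooth there and is tangent to a
highest root space; being $T$-stable, it is the closure of the corresponding root
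subgroup. Let $\alpha$ be the hyperplane class of a non-degenerate equivariant
embedding $X\subset\mathbb P(\bigoplus_{\lambda\in\Lambda}\mathrm{End}\,V(\lambda))$,
where $V(\lambda)$ is the simple module of highest weight $\lambda$.
Lemmas~\ref{lem:Ga} and~\ref{lem:stable} and Corollary~\ref{cor:main} give
$$
w_G(X,\omega)=\min_{1\leq i\leq q}\ \max_{\lambda\in\Lambda}\
\langle\lambda,\theta_i^\vee\rangle .
$$
\end{example}

\subsection{}
Suppose that $G$ is a subgroup of a reductive group and that $H$ contains a maximal
torus of the latter. The weights of $\mathfrak g/\mathfrak h$ are then distinct
roots, so condition (W) holds and $Y$ is a point. This is the easiest case of
Corollary~\ref{cor:main}, since no cusp occurs. It contains the flag varieties, for
which the formula is the one predicted by Karshon and Tolman and studied in
\cite{Cas,FLP,AHLL}. It also contains the Bott-Samelson varieties of reduced words,
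with $G$ a Borel subgroup, and so gives back the main result of \cite{BCF1}.

\subsection{}
We end by showing that a cusp can make the Seshadri constant smaller as soon as
$k=3$.

\begin{example}\label{ex:cusp}
There is a smooth projective variety with a dense orbit of complexity two and an
ample class $\alpha$ such that
$\varepsilon(X,\alpha)<\min\{r(X,\alpha),\varepsilon(Y,\alpha)\}$.

Give the coordinates $u,v,z$ of $\mathbb C^3$ the weights $3,4,5$, and let
$\gamma(t)=(t^3,t^4,t^5)$.

\emph{Step 1. There is a homogeneous polynomial $f$ of weight $35$ which contains
the monomial $z^7$ and has degree at most $20$ along every translate of $\gamma$.}
The other monomials of weight $35$ are the $u^iv^jz^l$ with $(i,j)$ in the following
table, where $s=2i+j$.
$$
\begin{array}{c|l}
s=5&(0,5),\ (1,3),\ (2,1)\\
s=10&(1,8),\ (2,6),\ (3,4),\ (4,2),\ (5,0)\\
s=15&(5,5),\ (6,3),\ (7,1)\\
s=20&(9,2),\ (10,0)
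\end{array}
$$
Let $\mathcal P$ be the span of the thirteen monomials $i^aj^b$ with
$3a+4b\leq14$. It consists of the polynomials of degree at most four whose quartic
part is divisible by $i^2$. Suppose that $p\in\mathcal P$ vanishes at the thirteen
points of the table. By the second row, $p=(s-10)q$, with
$$
q=Ai^3+q_2(s)i^2+q_1(s)i+q_0(s),\qquad
\deg q_2,\ \deg q_1\leq1,\quad\deg q_0\leq2 .
$$
The first and third rows give $q=A(i^3-3i^2+2i)$ for $s=5$, and
$q=A(i^3-18i^2+107i-210)$ for $s=15$. Hence $q_2(20)=-51A/2$ and
$q_1(20)=319A/2$. The last row then yields
$$
0=271A+19q_2(20)+q_1(20)=-54A.
$$
So $q=q_0(s)$, which has three zeros, and $p=0$.

Evaluation at the thirteen points is thus a basis of $\mathcal P^*$. Therefore
there is a polynomial $f=\sum f_{ij}u^iv^jz^l$ of weight $35$ with $f_{00}=1$ and
$\sum f_{ij}\,p(i,j)=0$ for all $p\in\mathcal P$. The latter condition means that
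$\partial_u^a\partial_v^bf(1,1,1)=0$ whenever $3a+4b\leq14$. Let
$g\in\mathbb C^3$ and let $t\to\infty$. A weighted rescaling by a factor
asymptotic to $t^{-1}$ takes $g+\gamma(t)$ to a point
$(1+O(t^{-3}),1+O(t^{-4}),1)$. Hence $f(g+\gamma(t))=O(t^{35-15})$, as claimed.

\emph{Step 2. A threefold.} Let $V$ be the span of the translates of
$$
1,\ u,\ v,\ z,\ u^6,\ v^5,\ (u^3-vz)^3,\ (v^2-uz)^4,\ f .
$$
Each of these polynomials has degree at most $20$ along the translates of $\gamma$.
The group $\mathbb C^3\rtimes\mathbb C^*$ acts on the closure of $\mathbb C^3$ in
$\mathbb P(V^*)$. In it, the closure of $\gamma$ has degree $20$ and multiplicity
$3$ at the origin. The three coordinate axes have degrees at least $9$, $8$ and
$7$, and the other $\mathbb C^*$-stable curves through the origin have degree at
least $18$. Any curve through the origin degenerates to a $\mathbb C^*$-stable cycle
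through the origin, so it has degree at least $7$.

Let $\Sigma$ be an equivariant projective resolution which is an isomorphism over
$\mathbb C^3$. Add a small rational ample class to the pull-back of the hyperplane
class. We get an ample class $\beta$ on $\Sigma$ such that
$\varepsilon(\Sigma,\beta)<7$, while every curve through the origin has degree at
least $7$.

\emph{Step 3. Passing to a reductive group.} Let $G=\mathrm{PGL}_2^3$. Its Borel
subgroup $(\mathbb C\rtimes\mathbb C^*)^3$ contains our group
$K=\mathbb C^3\rtimes\mathbb C^*$. The homogeneous space $G/H$, where
$H=\mathbb C^*\subset K$, has complexity $3-1=2$, and it is open in the smooth
quasi-projective variety $G\times^K\Sigma$. Take an equivariant projective closure
of the latter and resolve its singularities. We get a smooth projective
compactification $X$ with a morphism to a projective compactification of $G/K$,
and an ample class restricting to $\beta$ on the fibre $\Sigma$ through $x$. Let
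$\alpha$ be the sum of this class and seven times the pull-back of a very ample
class from the base.

Every curve $C$ through $x$ which is not in $\Sigma$ satisfies
$\alpha\cdot C\geq7\mult_xC$. This applies to the curves of $Y$ through $x$, since
$Y$ is the closure of the orbit of $x$ under the maximal torus of $G$ containing
$H$, and this orbit embeds in $G/K$. Hence
$$
\varepsilon(X,\alpha)<7\leq\min\{r(X,\alpha),\varepsilon(Y,\alpha)\}.
$$
\end{example}

\end{document}
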